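\documentclass[a4paper,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,amscd,mathrsfs}

\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{exam}[thm]{Example}
\newtheorem{rem}[thm]{Remark}

\newcommand{\KK}{\mathrm{KK}}
\newcommand{\K}{\mathrm{K}}
\newcommand{\B}{\mathscr B}
\newcommand{\C}{\mathscr C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\CC}{\mathbb C}
\newcommand{\one}{\mathbf 1}
\newcommand{\uF}{\underline{F}}
\newcommand{\lxr}{\longrightarrow}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\Res}{Res}

\begin{document}

\title[Ghost maps and equivariant Kasparov theory]{Ghost Maps, Universal Coefficient Theorems and Finite Group Actions on $C^*$-Algebras}
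\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
K\"ohler's universal coefficient theorem classifies the equivariant bootstrap class of a group of prime order by three $\K$-theory functors. We show that no such theorem exists for finite groups in general, whichever finite list of functors is used. If $G$ has a non-cyclic Sylow subgroup at an odd prime, or a subquotient $C_2^3$ or $C_4^2$, then no homology theory of finite type classifies the $G$-equivariant bootstrap class, even when all finite coefficients and all natural operations are adjoined. The same then holds for pointwise outer actions of $G$ on Kirchberg algebras, up to cocycle conjugacy. We also prove that the Rouquier dimension of the compact objects of the bootstrap class is at least the $p$-rank of $G$, for every odd prime $p$.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}\tableofcontents

\section{Introduction}

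The universal coefficient theorem of Rosenberg and Schochet \cite{RS} shows that $\K$-theory classifies the $C^*$-algebras of the bootstrap class up to $\KK$-equivalence. Together with the Kirchberg--Phillips theorem \cite{Ph}, it classifies the stable Kirchberg algebras in this class up to isomorphism. For a finite group $G$, the second step has an equivariant version: Gabe and Szab\'o \cite{GS} proved that pointwise outer actions of $G$ on stable Kirchberg algebras are cocycle conjugate if and only if they are $\KK^G$-equivalent. What is needed for a classification is therefore a universal coefficient theorem for the equivariant bootstrap class $\B^G$ of \cite{DEM}.

For a group $G$ of prime order, such a theorem was found by K\"ohler \cite{Ko} and developed by Meyer \cite{Me}. The two obvious functors $\K^G_*$ and $\K_*$ do not suffice, but they do once a third functor is added. For an arbitrary finite group, Dell'Ambrogio \cite{De2} constructed a spectral sequence from the Mackey functor $H\mapsto \K^H_*$, and Meyer and Nadareishvili \cite{MNa} obtained a universal coefficient theorem after inverting the order of $G$. In filtrated $\K$-theory, Meyer and Nest \cite{MN2} also repaired a failing universal coefficient theorem by adding one functor.

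This leads to the following problem, which to our knowledge has remained open. \emph{Does every finite group admit a universal coefficient theorem, or at least a complete invariant, consisting of finitely many $\K$-theory functors?} To answer it in the negative one has to exclude every possible enlargement of a given invariant. Our first aim is to do this.

We call a homological functor $F\colon\B^G\to\mathrm{Ab}$ an \emph{invariant of finite type} if it preserves countable direct sums and its values on the algebras $C(G/H)$ and their suspensions are finitely generated. For instance, one may take $F=\KK^G(X,-)$ for any compact object $X$ of $\B^G$. Finitely many invariants of finite type can be combined into one. The \emph{total invariant} $\uF$ consists of $F_*$ with integral and with all finite coefficients, together with all natural operations between these functors. We write $C_n$ for the cyclic group of order $n$. The following is proved in Theorem \ref{thm:main} and Corollary \ref{cor:uct}.

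\medskip
{\bf Theorem A.} {\em Let $G$ be a finite group satisfying one of the following conditions.
\begin{enumerate}
\item[(a)] For some odd prime $p$, the Sylow $p$-subgroups of $G$ are not cyclic.
\item[(b)] $G$ has a subquotient isomorphic to $C_2\times C_2\times C_2$ or to $C_4\times C_4$.
\end{enumerate}
Then for every invariant $F$ of finite type there are compact objects $B_0,B_1$ of $\B^G$ which are not $\KK^G$-equivalent, although $\uF(B_0)\cong\uF(B_1)$. Moreover, no finite set of compact objects satisfies a universal coefficient theorem on $\B^G$.}
\medskip

Thus K\"ohler's theorem has no analogue for $C_3\times C_3$. A group of odd order can have one only if all its Sylow subgroups are cyclic, and an abelian group only if it is of the form $C_n$ or $C_n\times C_2$.

For group actions we obtain the following consequence, see Corollary \ref{cor:kirchberg}.

\medskip
{\bf Theorem B.} {\em Let $G$ be as in Theorem A, let $F$ be an invariant of finite type, and let $n\geq 2$. There is a stable Kirchberg algebra with finite $\K$-groups which carries $n$ pointwise outer actions of $G$, all in $\B^G$, that have isomorphic total invariants $\uF$ and are pairwise not cocycle conjugate.}
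\medskip

One might still hope for a finite invariant with projective resolutions of some fixed length, and so for a spectral sequence with a bounded number of columns. Our third result, Theorem \ref{thm:dim}, shows that this length must grow with the group. Recall that the $p$-rank $\operatorname{rk}_pG$ is the largest $r$ such that $G$ contains $C_p^r$.

\medskip
{\bf Theorem C.} {\em Let $r=\operatorname{rk}_pG$ for an odd prime $p$, or let $r=\lfloor \frac12\operatorname{rk}_2G\rfloor$. Then the category of compact objects of $\B^G$ has Rouquier dimension at least $r$. For every compact generator $X$ of $\B^G$, some module $\KK^G_*(X,A)$ with $A$ compact has projective dimension at least $r$ over $\KK^G_*(X,X)$.}
\medskip

All three results come from non-zero composites of \emph{ghost maps}, that is, of maps which the invariant does not see. The use of such composites to bound dimensions is classical, see \cite{Ch,Ro}. Meyer and Nest \cite{MN2} used resolutions of length two to produce inequivalent objects with the same filtrated $\K$-theory. The idea of obtaining ghosts for an unknown generator by specializing a family at a general point is due to Oppermann \cite{Op}, who worked with modules over Artin algebras.

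The difficulty in $\KK^G$ is to show that the resulting composites do not vanish. There is no chain model, the grading is $2$-periodic, and tensor products over $\Z$ may kill classes that are divisible by $p$. For odd $p$ we use K\"ohler's third test object. In its endomorphism ring, $p$ lies in the square of a maximal ideal. This gives a one-parameter family whose derivative is not divisible by $p$, and such derivatives survive external products.

Throughout, groups are finite and $C^*$-algebras are separable. Morphisms are composed from right to left. An unadorned tensor product of abelian groups is taken over $\Z$.

\section{Invariants of Finite Type and Ghost Maps}

\subsection{The equivariant Kasparov category}
The category $\KK^G$ is triangulated, has countable direct sums, and satisfies $\Sigma^2\cong\mathrm{id}$. The minimal tensor product makes it symmetric monoidal with unit $\one=\CC$, and it is exact and preserves direct sums in each variable; see \cite{MN1,De1}. The ring $\KK^G_*(\one,\one)$ is the representation ring $R(G)$, placed in degree $0$. An object $X$ is \emph{compact} if $\KK^G(X,-)$ preserves countable direct sums. It is \emph{torsion} if a positive integer annihilates its identity.

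Let $\C^G$ be the thick subcategory generated by the algebras $C(G/H)$, for $H\leq G$. The \emph{bootstrap class} $\B^G$ is the localizing subcategory generated by the algebras $\Ind_H^G M_n(\CC)$, for all subgroups $H$ and all actions of $H$ on matrix algebras. Its compact objects form the thick subcategory with the same generators. We use the following standard facts.

\begin{enumerate}
\item[(K1)] The category $\C^G$ is closed under tensor products. Its objects are compact and dualizable, and its morphism groups are finitely generated \cite{De2}.
\item[(K2)] Restriction along a group homomorphism is exact and monoidal. For $H\leq G$, the functor $\Ind_H^G$ is exact, and it is both left and right adjoint to restriction. All these functors preserve direct sums and the subcategories $\C$ and $\B$. Induction is faithful, because $A$ is naturally a direct summand of $\Res^G_H\Ind_H^GA$.
\item[(K3)] Every object of $\B^G$ is $\KK^G$-equivalent to an action on a type I, hence nuclear, $C^*$-algebra \cite{DEM}.
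\end{enumerate}

\begin{lem}\label{lem:kunneth}
Let $H=H_1\times\dots\times H_r$ and $A_i\in\C^{H_i}$, and let $p$ be a prime. If none of the homogeneous elements $\xi_i\in\KK_*^{H_i}(A_i,A_i)$ is divisible by $p$, then neither is their external product in $\KK^H_*(\bigotimes A_i,\bigotimes A_i)$.
\end{lem}

\begin{proof}
By induction we may assume that $r=2$. Put $B_i=(A_i^\vee\otimes A_i)\rtimes H_i$, where $A_i^\vee$ is the dual of $A_i$. By duality and the Green--Julg theorem, the external product is identified, up to sign, with
\[
\K_*(B_1)\otimes \K_*(B_2)\lxr \K_*(B_1\otimes B_2).
\]
Taking crossed products is exact and sends $C(H_i/U)$ to a finite-dimensional algebra. Hence $B_i$ lies in the ordinary bootstrap class and has finitely generated $\K$-theory. By the K\"unneth theorem \cite{RS}, the displayed map is split injective. It therefore remains injective modulo $p$, and a tensor product of non-zero vectors over $\mathbb F_p$ is non-zero.
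\end{proof}

\subsection{Invariants}
For a homological functor $F$ we write $F_0=F$, $F_1=F\circ\Sigma$ and $F_*=F_0\oplus F_1$.

\begin{defn}
An \emph{invariant of finite type} is a homological functor $F\colon\B^G\to\mathrm{Ab}$ which preserves countable direct sums and for which $F_*(C(G/H))$ is finitely generated for all $H\leq G$.
\end{defn}

Then $F_*(A)$ is finitely generated for every $A\in\C^G$.

\begin{exam}\label{ex:rep}
If $X\in\B^G$ is compact, then $\KK^G(X,-)$ is of finite type. It suffices to check this for $X=\Ind_H^GM_n(\CC)$. In that case $\KK^G_*(X,B)\cong\K_*\big((M_n(\CC)^{\mathrm{op}}\otimes B)\rtimes H\big)$, and for $B=C(G/U)$ this crossed product is finite-dimensional.
\end{exam}

Let $\one/n$ be a cone of multiplication by $n$ on $\one$. The \emph{total invariant} $\uF$ is the family of functors
\[
F_i(-)\quad\text{and}\quad F_i(-\otimes\one/n),\qquad i\in\{0,1\},\quad n\text{ a prime power}.
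\]
Other finite coefficients give direct sums of these. An isomorphism $\uF(A)\cong\uF(B)$ is a family of group isomorphisms which commutes with all natural transformations between the members of $\uF$.

\subsection{Ghost maps}
A morphism is an \emph{$\uF$-ghost} if every member of $\uF$ sends it to zero. Suspensions of $\uF$-ghosts are again $\uF$-ghosts.

\begin{lem}\label{lem:split}
Let $\theta'\colon A\to A'$ and $\theta''\colon A'\to\Sigma B$ be $\uF$-ghosts. Complete $\theta=\theta''\theta'$ to a triangle $B\to Y\to A\xrightarrow{\theta}\Sigma B$.
\begin{enumerate}
\item[(i)] $\uF(Y)\cong\uF(A\oplus B)$.
\item[(ii)] If $A,B\in\C^G$ are torsion and $\theta\neq0$, then $|\KK^G_*(A,Y)|<|\KK^G_*(A,A\oplus B)|<\infty$.
\end{enumerate}
\end{lem}

\begin{proof}
(i) Choose a morphism of triangles
\[
\begin{CD}
B @>>> Y @>>> A @>{\theta}>> \Sigma B\\
@| @VV{w}V @VV{\theta'}V @|\\
B @>>> Y'' @>>> A' @>{\theta''}>> \Sigma B.
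\end{CD}
\]
Since $\theta$ and $\theta''$ are ghosts, $\uF$ turns both rows into short exact sequences. Since $\uF(\theta')=0$, the map $\uF(w)$ takes values in $\uF(B)\subseteq\uF(Y'')$. It is therefore a retraction of $\uF(B)\to\uF(Y)$. It commutes with all natural transformations, because it is induced by a morphism.

(ii) The groups in question are finitely generated and torsion, hence finite. Let $J$ be the image of $\theta_*\colon\KK^G_*(A,A)\to\KK^G_*(A,\Sigma B)$. The six-term exact sequence gives
\[
|\KK^G_*(A,Y)|\cdot|J|^2=|\KK^G_*(A,A)|\cdot|\KK^G_*(A,B)|,
\]
and $J$ contains $\theta\neq0$.
\end{proof}

\section{One-Parameter Families and their Derivatives}\label{sec:families}

In this section we work in $\KK^H$ for a fixed group $H$.

\subsection{Even objects}
We call $E\in\C^H$ \emph{even} if $\KK^H_1(E,E)=0$ and the ring $R=\KK^H_0(E,E)$ is commutative and torsion-free. For example, $\one$ is even, with $R=R(H)$.

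Fix an even object $E$, and put $h_i(B)=\KK^H_i(E,B)$. These groups are $R$-modules. The functor $h_*$ detects isomorphisms in the localizing subcategory generated by $E$.

For a countable free abelian group $V$, let $V\cdot E$ be the corresponding direct sum of copies of $E$. We call such objects \emph{free}. Since $E$ is compact, a free object $P=V\cdot E$ satisfies
\[
h_0(P)=V\otimes R,\qquad h_1(P)=0,\qquad \KK^H_0(P,B)=\Hom_R(h_0P,h_0B).
\]
We use the last equality to identify morphisms out of $P$ with module maps.

\begin{lem}\label{lem:cone}
Let $P\xrightarrow{\varphi}P\xrightarrow{\iota}K\xrightarrow{\partial}\Sigma P$ be a triangle, where $P$ is free and $h_0(\varphi)$ is injective with cokernel $M$. Then $h_0(K)=M$ and $h_1(K)=0$. If $h_1(B)=0$, then:
\begin{enumerate}
\item[(i)] $h_0$ induces an isomorphism $\KK^H_0(K,B)\cong\Hom_R(M,h_0B)$.
\item[(ii)] The map $\psi\mapsto\Sigma\psi\circ\partial$ identifies $\KK^H_0(K,\Sigma B)$ with the cokernel of $\varphi^*$ on $\Hom_R(h_0P,h_0B)$.
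\end{enumerate}
\end{lem}

\begin{proof}
Apply $h_*$ and $\KK^H_*(-,B)$ to the triangle, and use $\KK^H_1(P,B)=0$.
\end{proof}

\subsection{Families and specializations}
Let $O$ be either $\Z$ or $\Z[\omega]$, where $\omega^2+\omega+1=0$. The second ring is needed only for the group $C_2^3$. Define $e\in O\otimes O$ and $d\in O$ by
\[
e=1,\quad d=1\quad(O=\Z);\qquad\quad e=\omega\otimes1+1\otimes\omega+1,\quad d=2\omega+1\quad(O=\Z[\omega]).
\]
In both cases $(a\otimes1-1\otimes a)e=0$ for all $a\in O$, and multiplication sends $e$ to $d$.

For a prime $q$, put $\Phi_q=1+t+\dots+t^{q-1}$. Let
\[
S=R\otimes O[t],\qquad S_q=S/(\Phi_q).
\]

\begin{defn}\label{def:datum}
A \emph{family datum} is a triple $(E,O,f)$, where $f\in S$ is a non-zero-divisor in $S_q$ for every prime $q$. We write $f'$ for the derivative of $f$ with respect to $t$, and we put $M=S/(f)$ and $M_q=S_q/(f)$.
\end{defn}

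Two consequences will be needed. First, $f$ is a non-zero-divisor in $S$. Indeed, an element annihilated by $f$ is divisible by monic polynomials of arbitrarily large degree, so it is zero. Second, $\Phi_q$ is a non-zero-divisor on $M$. Indeed, if $\Phi_qa=fb$ in $S$, then $b=\Phi_qb_1$ for some $b_1$, and so $a=fb_1$.

Let $P=O[t]\cdot E$, so that $h_0(P)=S$. Choose a triangle
\begin{equation}\label{eq:L}
P\xrightarrow{\ f\ }P\xrightarrow{\ \iota\ }L\lxr\Sigma P,
\end{equation}
and an endomorphism $T$ of $L$ such that $(t,t,T)$ is a morphism of triangles. Then $h_0(L)=M$, $h_1(L)=0$, and $T$ acts on $M$ as $t$. For each prime $q$, choose a triangle
\begin{equation}\label{eq:K}
L\xrightarrow{\ \Phi_q(T)\ }L\xrightarrow{\ \rho\ }K_q\xrightarrow{\ \delta\ }\Sigma L.
\end{equation}
We call $K_q$ the \emph{specialization} of the family $L$ at $q$. Its \emph{derivative} is the morphism
\[
\kappa=\Sigma\rho\circ\delta\colon K_q\lxr\Sigma K_q.
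\]
Note that $\kappa\circ\rho=0$.

\begin{lem}\label{lem:Kq}
Let $P_q=(O[t]/(\Phi_q))\cdot E$. There is a triangle
\begin{equation}\label{eq:Kq}
P_q\xrightarrow{\ f\ }P_q\xrightarrow{\ \iota_q\ }K_q\xrightarrow{\ \partial_q\ }\Sigma P_q
\end{equation}
in which $\iota_q$ induces the projection $S_q\to M_q=h_0(K_q)$. In particular, $K_q$ is a torsion object of $\C^H$.
\end{lem}

\begin{proof}
Since $\Phi_q$ is injective on $M$, the triangle \eqref{eq:K} gives $h_0(K_q)=M_q$ and $h_1(K_q)=0$. Let $K'$ be a cone of $f\colon P_q\to P_q$. By Lemma \ref{lem:cone} there is a morphism $K'\to K_q$ which induces the identity of $M_q$. Both objects lie in the localizing subcategory generated by $E$, so this morphism is invertible. This gives \eqref{eq:Kq} and shows that $K_q\in\C^H$.

The ring $S_q$ is a free abelian group of finite rank on which $f$ is injective. Hence $M_q$ is finite, and so is $\KK^H_0(K_q,K_q)=\End_R(M_q)$.
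\end{proof}

\subsection{Computing the derivative}
In $S_q\otimes_RS_q$, write $t$ for $t\otimes1$ and $u$ for $1\otimes t$. Put
\[
\gamma=\frac{\Phi_q(u)-\Phi_q(t)}{u-t},\qquad z=e\gamma.
\]
The element $z$ is annihilated by $t-u$ and by $a\otimes1-1\otimes a$ for $a\in O$. Hence
\begin{equation}\label{eq:cas}
(a\otimes1)z=(1\otimes a)z\qquad\text{for all }a\in S_q.
\end{equation}
Let $m\colon S_q\otimes_RM_q\to M_q$ be the multiplication. For an $R$-linear map $\psi\colon S_q\to M_q$, put
\[
\lambda(\psi)=m\big((1\otimes\psi)(z)\big).
\]
By \eqref{eq:cas} we have $\lambda(\psi\circ f)=f\lambda(\psi)=0$. By Lemma \ref{lem:cone}(ii), $\lambda$ therefore induces a homomorphism
\[
\lambda\colon\KK^H_0(K_q,\Sigma K_q)\lxr M_q.
\]

\begin{prop}\label{prop:derivative}
We have $\lambda(\kappa)=-d\,f'$ in $M_q$.
\end{prop}

\begin{proof}
Let $\sigma\colon S_q\to S$ send a class to its representative of degree less than $q-1$. Division by $\Phi_q$ defines an $R\otimes O$-linear map $c\colon S_q\to S$ with
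\[
f\sigma(a)=\Phi_q\,c(a)+\sigma(fa).
\]
The morphisms $\iota_q$ and $\rho\iota\sigma$ agree on $h_0$, so they are equal. Hence there is a morphism of triangles
\[
\begin{CD}
P_q @>{f}>> P_q @>{\iota_q}>> K_q @>{\partial_q}>> \Sigma P_q\\
@VV{\phi}V @VV{\iota\sigma}V @| @VV{\Sigma\phi}V\\
L @>{\Phi_q(T)}>> L @>{\rho}>> K_q @>{\delta}>> \Sigma L.
\end{CD}
\]
In $M$, the left square reads $\Phi_q\,\phi(a)=\sigma(fa)=-\Phi_q\,c(a)$. As $\Phi_q$ is injective on $M$, the map $\phi$ is $-c$ modulo $f$. The right square gives $\kappa=\Sigma(\rho\phi)\circ\partial_q$. Thus $\kappa$ is represented by the map $S_q\to M_q$ induced by $-c$.

It remains to compute $(1\otimes c)(z)$. We work in the polynomial ring $S_q\otimes_RS=(S_q\otimes O)[u]$. There $(u-t)\gamma=\Phi_q(u)$, and $\gamma$ has degree $q-2$ in $u$. Write $\tilde f(u)$ for $1\otimes f$. Then
\[
\tilde f(u)\,e\gamma=\Phi_q(u)\cdot e\,\frac{\tilde f(u)-\tilde f(t)}{u-t}+e\tilde f(t)\gamma,
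\]
and the last term has degree less than $q-1$ in $u$. Therefore
\[
(1\otimes c)(z)=e\,\frac{\tilde f(u)-\tilde f(t)}{u-t}.
\]
Multiplication sends this element to $d\,f'$.
\end{proof}

\section{General Specializations Give Ghosts}

Let $H$ be a group. For $i=1,\dots,r$, fix a homomorphism $H\to H_i$ and a family datum $(E_i,O_i,f_i)$ in $\KK^{H_i}$. We restrict the objects and morphisms of Section \ref{sec:families} to $H$ and keep their names. Given primes $q_1,\dots,q_r$, we write $K_i$, $\rho_i$, $\kappa_i$ for the data of the $i$-th family at $q_i$. Put
\begin{equation}\label{eq:A}
A=K_1\otimes\dots\otimes K_r,\qquad
\theta_i=1\otimes\dots\otimes\kappa_i\otimes\dots\otimes1\colon A\lxr\Sigma A.
\end{equation}
Then $A$ is a torsion object of $\C^H$. The composite of the suitably suspended maps $\theta_1,\dots,\theta_r$ is, up to sign,
\[
\theta=\kappa_1\otimes\dots\otimes\kappa_r\colon A\lxr\Sigma^rA.
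\]

\begin{lem}\label{lem:cyclo}
Let $N$ be a finitely generated module over a commutative noetherian ring $\Lambda$, and let $t\in\Lambda$. Then $\Phi_q(t)$ is injective on $N$ for all but finitely many primes $q$.
\end{lem}

\begin{proof}
For distinct primes $q,q'$, the polynomials $\Phi_q$ and $\Phi_{q'}$ generate the unit ideal of $\Z[t]$. This follows from the Euclidean algorithm for the polynomials $(t^n-1)/(t-1)$. So each of the finitely many associated primes of $N$ contains at most one of the elements $\Phi_q(t)$.
\end{proof}

\begin{thm}\label{thm:ghost}
Let $F$ be an invariant of finite type on $\B^H$, and let $p$ be a prime. There are primes $q_1,\dots,q_r$ and an integer $\varepsilon$, prime to $p$, such that $\varepsilon\theta_1,\dots,\varepsilon\theta_r$ are $\uF$-ghosts.
\end{thm}

\begin{proof}
We divide the proof into three steps.

\smallskip
\emph{Step 1. For $Z\in\C^H$ and $0\leq i\leq r$, the group $F_*(L_1\otimes\dots\otimes L_i\otimes Z)$ is a finitely generated module over $\Z[t_1,\dots,t_i]$, where $t_j$ acts by $T_j$.}

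The endomorphisms $T_j$ commute, since they act on different tensor factors. For $i=0$ the claim holds because $F$ is of finite type. Let $i>0$. Tensoring the triangle \eqref{eq:L} for $L_i$ with the other factors gives a six-term exact sequence of $\Z[t_1,\dots,t_i]$-modules. As $F$ preserves direct sums, the terms coming from $P_i$ are
\[
O_i[t_i]\otimes F_*(L_1\otimes\dots\otimes L_{i-1}\otimes E_i\otimes Z).
\]
These are finitely generated by induction, and the claim follows.

\smallskip
\emph{Step 2. The primes can be chosen so that $\rho=\rho_1\otimes\dots\otimes\rho_r$ induces a surjection under $F_*$ and under $F_*(-\otimes\one/p^j)$ for all $j\geq1$.}

We choose $q_r,q_{r-1},\dots,q_1$ in this order. Suppose that $q_{i+1},\dots,q_r$ have been chosen. Put
\[
Y_i=L_1\otimes\dots\otimes L_i\otimes K_{i+1}\otimes\dots\otimes K_r,\qquad N=F_*(Y_i).
\]
By Step 1, $N$ is finitely generated over $\Z[t_1,\dots,t_i]$. Hence $\bigoplus_{j\geq0}p^jN/p^{j+1}N$ is finitely generated over a polynomial ring in one more variable. By Lemma \ref{lem:cyclo} we can choose $q_i$ such that $\Phi_{q_i}(t_i)$ is injective on both of these modules. It is then injective on $N/p^jN$ for all $j$.

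The group $F_*(Y_i\otimes\one/p^j)$ is naturally an extension of a submodule of $N$ by $N/p^jN$. So $\Phi_{q_i}(t_i)$ is injective on it as well. Now \eqref{eq:K} gives a triangle
\[
Y_i\xrightarrow{\ \Phi_{q_i}(T_i)\ }Y_i\lxr Y_{i-1}\lxr\Sigma Y_i.
\]
It follows that $Y_i\to Y_{i-1}$ induces a surjection under all the functors considered. The map $\rho$ is the composite $Y_r\to\dots\to Y_0=A$.

\smallskip
\emph{Step 3. Conclusion.}

Since $\kappa_i\rho_i=0$, we have $\theta_i\rho=0$. By Step 2, each $\theta_i$ is therefore annihilated by $F_*$ and by $F_*(-\otimes\one/p^j)$ for all $j$.

Let $p^am_0$ annihilate $A$, where $a\geq 1$ and $p\nmid m_0$. Choose $\varepsilon\equiv1\pmod{p^a}$ with $m_0\mid\varepsilon$. If $n$ is a power of a prime other than $p$, then $F_*(A\otimes\one/n)$ is annihilated by $n^2$ and by $p^am_0$. Hence it is annihilated by $\varepsilon$. Thus every member of $\uF$ annihilates $\varepsilon\theta_i$.
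\end{proof}

\section{Non-Vanishing of Products of Derivatives}

We now exhibit family data for which $\theta$ is non-zero for \emph{all} choices of the primes $q_i$. In order to apply Theorem \ref{thm:ghost}, we show that no integer prime to $p$ annihilates $\theta$.

\subsection{Odd primes}
Let $H=C_p$, and let $\zeta$ be a primitive $p$-th root of unity. Embed the unital inclusion $\alpha\colon\one\to C(H)$ in a triangle
\begin{equation}\label{eq:D}
\one\xrightarrow{\ \alpha\ }C(H)\xrightarrow{\ j\ }D\xrightarrow{\ \partial\ }\Sigma\one.
\end{equation}
Up to suspension, $D$ is K\"ohler's third test object. Its endomorphism ring was computed in \cite{Ko}, see also \cite{Me}. We include a short proof.

\begin{lem}\label{lem:D}
The object $D$ is even, and
\[
\KK^H_0(D,D)\cong\{(a,b)\in\Z[\zeta]\times\Z[\zeta]\mid a\equiv b \bmod (1-\zeta)\}.
\]
\end{lem}

\begin{proof}
By (K2) we have $\KK^H_*(C(H),-)=\K_*(-)$. Under this functor, $\alpha$ becomes the map $\Z\to\Z[H]$ which sends $1$ to the sum of the group elements. Hence $\KK^H_1(C(H),D)=0$, and $U=\KK^H_0(C(H),D)$ is a free $\Z[\zeta]$-module with basis $j$. Here $\zeta$ acts by precomposition with a generating translation $s$ of $C(H)$.

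Under $\KK^H_*(\one,-)$, the map $\alpha$ becomes the dimension map $R(H)\to\Z$. This map is surjective; let $I$ be its kernel. Then $\KK^H_0(\one,D)=0$, and $\partial$ identifies $W=\KK^H_0(\Sigma\one,D)$ with $I$. Evaluation of characters at a generator of $H$ maps $I$ isomorphically onto $(1-\zeta)\Z[\zeta]$.

Applying $\KK^H_*(-,D)$ to \eqref{eq:D}, we obtain $\KK^H_1(D,D)=0$ and an exact sequence
\[
0\lxr W\xrightarrow{\ \partial^*\ }\KK^H_0(D,D)\xrightarrow{\ j^*\ }U\lxr0.
\]
Postcomposition defines a ring homomorphism
\[
\Theta\colon\KK^H_0(D,D)\lxr\End_{\Z[H]}(U)\times\End_{R(H)}(W)=\Z[\zeta]\times\Z[\zeta].
\]
Its first component is $j^*$. If $w\in W$ corresponds to $a\in I$, then $w\partial$ acts on $W\cong I$ as multiplication by $a$. So $\Theta$ maps $\partial^*W$ isomorphically onto $0\times(1-\zeta)\Z[\zeta]$. In particular, $\Theta$ is injective.

Since $s\alpha=\alpha$, the pair $(\mathrm{id},s)$ extends to an endomorphism of the triangle \eqref{eq:D}. The resulting endomorphism of $D$ has image $(\zeta,1)$ under $\Theta$. Its powers, together with $\partial^*W$, span $\KK^H_0(D,D)$. This gives the stated image.
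\end{proof}

\begin{prop}\label{prop:odd}
Let $p$ be odd. There is a family datum in $\KK^{C_p}$ whose derivative $\kappa$ is not divisible by $p$, for any prime $q$.
\end{prop}

\begin{proof}
Take $E=D$ and $O=\Z$. In the ring $R$ of Lemma \ref{lem:D}, put $x=(1-\zeta,0)$ and $y=(0,1-\zeta)$, and let
\[
f=x+ty.
\]
The ring $S_q$ embeds in the product of two copies of $\Z[\zeta][t]/(\Phi_q)$. There $f$ becomes $(1-\zeta,\,t(1-\zeta))$. Since $t$ is a unit, $f$ is a non-zero-divisor.

Let $\mathfrak m=(1-\zeta)\Z[\zeta]\times(1-\zeta)\Z[\zeta]\subseteq R$. As $p$ is odd, it is divisible by $(1-\zeta)^2$, and so $p\in\mathfrak m^2$. Hence $R/\mathfrak m^2=\mathbb F_p[x,y]/(x,y)^2$, and
\[
M_q/\mathfrak m^2M_q\cong\big(\mathbb F_p[t]/(\Phi_q)\big)[y]/(y^2).
\]
This ring is annihilated by $p$, and $f'=y$ is non-zero in it. So $\lambda(\kappa)=-f'$ is not divisible by $p$ in $M_q$. Therefore $\kappa$ is not divisible by $p$.
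\end{proof}

\subsection{The prime two}
For $p=2$ we use $E=\one$. Characters and complex embeddings identify $R(H)\otimes O[t]/(\Phi_q)$ with a subring of a product of copies of $\CC$. Under this identification $t$ and $\omega$ become roots of unity. So $f$ defines a family datum as soon as none of its values is zero. We ensure this by adding a large power of $2$.

\begin{prop}\label{prop:two}
There is a family datum in $\KK^{C_2\times C_2}$ whose derivative is not divisible by $2$, for any prime $q$.
\end{prop}

\begin{proof}
Let $\chi_0,\chi_1$ generate the character group. Take $O=\Z$ and
\[
f=(\chi_1-1)+t(\chi_0-1)+8.
\]
The first two terms together have absolute value at most $4$, so this is a family datum. The assignment $\chi_0\mapsto1+y$, $\chi_1\mapsto1+ty$ defines a ring homomorphism
\[
M_q\lxr\big(\mathbb F_2[t]/(\Phi_q)\big)[y]/(y^2),
\]
which sends $f'=\chi_0-1$ to $y\neq0$. Now apply Proposition \ref{prop:derivative}.
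\end{proof}

To reach smaller $2$-groups, we multiply two derivatives within one category $\KK^H$.

\begin{lem}\label{lem:internal}
Let $(\one,O_i,f_i)$, for $i=1,2$, be family data in $\KK^H$, and let $q_1,q_2$ be primes. Put $M_i=h_0(K_i)$ and $R=R(H)$. If an integer annihilates $\kappa_1\otimes\kappa_2$, then it annihilates
\[
d_1f_1'\otimes d_2f_2'\in M_1\otimes_RM_2.
\]
\end{lem}

\begin{proof}
We first consider one family, and write $K=K_q$. We realize the map $\lambda$ by morphisms in $\KK^H$.

The object $P_q\otimes K$ is a finite direct sum of copies of $K$. By Lemma \ref{lem:cone}(i), the multiplication $m\colon S_q\otimes_RM_q\to M_q$ is induced by a morphism $a\colon P_q\otimes K\to K$. By the same lemma $a\circ(f\otimes1)=0$, since $fM_q=0$. Hence there is a morphism
\[
\mu\colon K\otimes K\lxr K\qquad\text{with}\qquad\mu\circ(\iota_q\otimes1)=a.
\]

Let $\bar z$ be the image of $z$ in $h_0(K\otimes P_q)=M_q\otimes_RS_q$. By \eqref{eq:cas} it is annihilated by $1\otimes f$. Tensoring \eqref{eq:Kq} with $K$, we find a morphism
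\[
\eta\colon\Sigma\one\lxr K\otimes K\qquad\text{with}\qquad(1\otimes\partial_q)\circ\eta=\Sigma\bar z.
\]

Write $\kappa=\Sigma\psi\circ\partial_q$ with $\psi\colon P_q\to K$. Suppressing the suspension isomorphisms, we obtain
\[
\mu\circ(1\otimes\kappa)\circ\eta
=\pm\,\mu\circ(\iota_q\otimes\psi)\circ z
=\pm\,m\big((1\otimes\psi)(z)\big)
=\pm\,d\,f'
\]
in $h_0(K)=M_q$. The last equality is Proposition \ref{prop:derivative}.

Now take the tensor product of these identities for the two families. The element $\pm\, d_1f_1'\otimes d_2f_2'$ of $h_0(K_1\otimes K_2)$ is then equal to
\[
(\mu_1\otimes\mu_2)\circ(1\otimes\kappa_1\otimes1\otimes\kappa_2)\circ(\eta_1\otimes\eta_2).
\]
Up to a permutation of the factors, the middle map is $1\otimes(\kappa_1\otimes\kappa_2)$. So any integer which annihilates $\kappa_1\otimes\kappa_2$ annihilates this element.

Finally, tensor the triangle \eqref{eq:Kq} for $K_1$ with $K_2$. Since $h_1(K_2)=0$, the product map $M_1\otimes_RM_2\to h_0(K_1\otimes K_2)$ is an isomorphism.
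\end{proof}

\begin{prop}\label{prop:small}
Suppose that $H$ has a quotient $\bar H$ isomorphic to $C_4^2$ or to $C_2^3$. There are two family data in $\KK^H$ such that, for all primes $q_1,q_2$, no odd integer annihilates $\kappa_1\otimes\kappa_2$.
\end{prop}

\begin{proof}
We shall choose $f_1,f_2$ with coefficients in $R(\bar H)\otimes O$. The ring $R(\bar H)$ is a direct summand of $R(H)$ as an $R(\bar H)$-module. A complement is spanned by the irreducible characters of $H$ that do not factor through $\bar H$. Hence the module $M_1\otimes_RM_2$ for $\bar H$ is a direct summand of the one for $H$.

By Lemma \ref{lem:internal}, it therefore suffices to treat $H=\bar H$, and to find a ring homomorphism from $M_1\otimes_RM_2$ to a ring $Q$ of order a power of $2$ which does not annihilate $d_1f_1'\otimes d_2f_2'$. Put
\[
\Lambda=\Z[t_1,t_2]/\big(\Phi_{q_1}(t_1),\Phi_{q_2}(t_2)\big).
\]
This is a non-zero free abelian group.

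\smallskip
\emph{The case $H=C_4^2$.} Let $\chi_1,\chi_2$ generate the character group. Take $O=\Z$ and
\[
f_i=\chi_i-1-2t+8.
\]
No value of $f_i$ is zero, since $|\chi_i-1-2t|\leq4$. Let $Q=\Lambda/8\Lambda$. As $(1+2t_i)^4=1$ in $Q$, the assignment $\chi_i\mapsto1+2t_i$ defines a homomorphism $M_1\otimes_RM_2\to Q$. It sends $f_1'\otimes f_2'$ to $4\neq0$.

\smallskip
\emph{The case $H=C_2^3$.} Let $\chi_0,\chi_1,\chi_2$ generate the character group, and put $v=\chi_0-1$. Then $v^2=-2v$. Take $O=\Z[\omega]$, and define
\[
a(t)=\omega t+\omega^2t^2,\qquad b(t)=t+t^2,\qquad \beta(t)=a(t)v+2b(t),
\]
\[
f_i=\chi_i-1-\beta(t)+16\qquad(i=1,2).
\]
No value of $f_i$ is zero, since $|\chi_i-1-\beta(t)|\leq10$.

Consider the ring
\[
Q_0=\Z[\omega][v]/(v^2+2v,\ 4-2\omega v).
\]
In $\Z[\omega][v]/(v^2+2v)$ we have $v(4-2\omega v)=-4\omega^2v$. So the ideal generated by $4-2\omega v$ is the $\Z[\omega]$-span of $4-2\omega v$ and $4v$. Consequently, in $Q_0$,
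\[
2v\neq0,\qquad 4v=0,\qquad 4=2\omega v,\qquad 8=0.
\]
Let $Q=Q_0\otimes\Lambda$. In $Q_0[t]$ we compute
\[
(1+\beta)^2-1=2v\big(a-a^2+\omega(b+b^2)\big).
\]
Modulo $2$, both $a-a^2$ and $\omega(b+b^2)$ are equal to $\omega(t+t^4)$. Hence $(1+\beta)^2=1$. It follows that
\[
\chi_0\longmapsto1+v,\qquad\chi_i\longmapsto1+\beta(t_i)\quad(i=1,2)
\]
defines a homomorphism $M_1\otimes_RM_2\to Q$, where both copies of $\omega$ are sent to $\omega$.

The ideal $\mathfrak n=(2,v)$ of $Q$ satisfies $\mathfrak n^2=2vQ$ and $\mathfrak n^3=0$. Moreover $\beta'(t_i)\equiv\omega v+2\pmod{\mathfrak n^2}$. Therefore $f_1'\otimes f_2'$ is sent to
\[
(\omega v+2)^2=-2\omega^2v+2\omega v=2v\neq0.
\]
Finally, $d_1\otimes d_2$ is sent to $(2\omega+1)^2=-3$, which is a unit of $Q$.
\end{proof}

\subsection{Non-zero composites of ghosts}
We can now combine the results of the last two sections.

\begin{thm}\label{thm:composite}
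Let $G$ be a finite group and $r\geq1$. Assume one of the following.
\begin{enumerate}
\item[(i)] $G$ contains $C_p^r$ for an odd prime $p$.
\item[(ii)] $G$ contains $C_2^{2r}$.
\item[(iii)] $r=2$, and $G$ has a subquotient isomorphic to $C_2^3$ or to $C_4^2$.
\end{enumerate}
Then for every invariant $F$ of finite type on $\B^G$ there are a torsion object $A\in\C^G$ and $\uF$-ghosts
\[
A\lxr\Sigma A\lxr\cdots\lxr\Sigma^rA
\]
whose composite is non-zero.
\end{thm}

\begin{proof}
Let $H\leq G$ be the given subgroup in cases (i) and (ii). In case (iii), let $H$ be a subgroup with the given quotient. Put $p=2$ in cases (ii) and (iii).

The functor $F\circ\Ind_H^G$ is an invariant of finite type on $\B^H$. Induction is faithful, commutes with $-\otimes\one/n$, and sends torsion objects of $\C^H$ to torsion objects of $\C^G$. So we may assume that $G=H$.

In cases (i) and (ii), write $H=H_1\times\dots\times H_r$ with $H_i=C_p$ or $H_i=C_2^2$, respectively. On each factor take the family datum of Proposition \ref{prop:odd} or of Proposition \ref{prop:two}. By Lemma \ref{lem:kunneth}, the product $\theta=\kappa_1\otimes\dots\otimes\kappa_r$ is not divisible by $p$, for any choice of $q_1,\dots,q_r$. Hence no integer prime to $p$ annihilates it. In case (iii), take $H_1=H_2=H$; the same conclusion holds by Proposition \ref{prop:small}.

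Now choose $q_1,\dots,q_r$ and $\varepsilon$ as in Theorem \ref{thm:ghost}, and let $A$ be as in \eqref{eq:A}. The maps $\varepsilon\theta_i$ are $\uF$-ghosts, and their composite is $\pm\varepsilon^r\theta\neq0$.
\end{proof}

\section{Classification and Dimension}

\subsection{Incompleteness}
We first prove Theorems A and B.

\begin{thm}\label{thm:main}
Let $G$ satisfy condition {\rm(a)} or {\rm(b)} of Theorem {\rm A}, and let $F$ be an invariant of finite type. For every $n\geq2$ there are torsion objects $B_0,\dots,B_{n-1}\in\C^G$ which have isomorphic total invariants $\uF$ and are pairwise not $\KK^G$-equivalent.
\end{thm}

\begin{proof}
A non-cyclic $p$-group of odd order contains $C_p\times C_p$. So in both cases Theorem \ref{thm:composite} applies with $r=2$. Let $\theta\colon A\to\Sigma^2A$ be the resulting non-zero composite of two ghosts, and choose a triangle
\[
\Sigma A\lxr Y\lxr A\xrightarrow{\ \theta\ }\Sigma^2A.
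\]
Then $Y$ is a torsion object of $\C^G$. Put
\[
B_i=Y^{\oplus i}\oplus(A\oplus\Sigma A)^{\oplus(n-1-i)},\qquad 0\leq i\leq n-1.
\]
By Lemma \ref{lem:split}(i), these objects have isomorphic total invariants. By Lemma \ref{lem:split}(ii), the finite groups $\KK^G_*(A,B_i)$ have pairwise different orders.
\end{proof}

Let $\mathcal X$ be a finite set of compact objects of $\B^G$, with direct sum $X$. Regard $F_*=\KK^G_*(X,-)$ as a functor to graded modules over $\KK^G_*(X,X)$. We say that $\mathcal X$ \emph{satisfies a universal coefficient theorem} if there are natural exact sequences
\[
0\lxr\Ext^1(F_*\Sigma A,F_*B)\lxr\KK^G_0(A,B)\xrightarrow{\ F_*\ }\Hom(F_*A,F_*B)\lxr0
\]
for all $A,B\in\B^G$.

\begin{cor}\label{cor:uct}
If $G$ satisfies condition {\rm(a)} or {\rm(b)} of Theorem {\rm A}, then no finite set of compact objects satisfies a universal coefficient theorem on $\B^G$.
\end{cor}

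\begin{proof}
Suppose that $\mathcal X$ satisfies one. Let $a\colon A\to B$ and $b\colon B\to B'$ be annihilated by $F_*$. Then $a$ comes from the $\Ext^1$-term. By naturality, $ba$ comes from the image of that class under the map induced by $F_*(b)=0$. Hence $ba=0$. As $F$ is of finite type by Example \ref{ex:rep}, this contradicts Theorem \ref{thm:composite} with $r=2$.
\end{proof}

\begin{cor}\label{cor:kirchberg}
Theorem {\rm B} holds.
\end{cor}

\begin{proof}
We may enlarge $F$ so that it contains ordinary $\K$-theory as a direct summand. Let $B_0,\dots,B_{n-1}$ be as in Theorem \ref{thm:main}. By (K3), we may take these algebras to be nuclear.

Meyer \cite[Theorem 2.1]{Me} proved that every action of $G$ on a separable nuclear $C^*$-algebra is $\KK^G$-equivalent to a pointwise outer action on a stable Kirchberg algebra. Replace each $B_i$ by such an action. The underlying algebras lie in the ordinary bootstrap class and have isomorphic finite $\K$-groups. So they are isomorphic, by the Kirchberg--Phillips theorem \cite{Ph}. Cocycle conjugate actions are $\KK^G$-equivalent, so no two of the $n$ actions are cocycle conjugate.
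\end{proof}

\subsection{Lower bounds for the dimension}
Let $X\in\B^G$ be compact. Write $\langle X\rangle_1$ for the class of direct summands of countable direct sums of copies of $X$ and $\Sigma X$. Write $\langle X\rangle_{i+1}$ for the class of direct summands of extensions of an object of $\langle X\rangle_i$ by an object of $\langle X\rangle_1$. The dimension of Rouquier \cite{Ro} is defined in the same way with finite direct sums: it is the least $i$ such that, for some $X$, all objects are reached at stage $i+1$.

\begin{thm}\label{thm:dim}
Let $G$ and $r$ satisfy one of the conditions of Theorem {\rm\ref{thm:composite}}. For every compact $X\in\B^G$ there is an object $A\in\C^G$ with the following properties.
\begin{enumerate}
\item[(i)] $A\notin\langle X\rangle_r$. In particular, the category of compact objects of $\B^G$ has dimension at least $r$.
\item[(ii)] If $X$ generates $\B^G$, then the graded $\KK^G_*(X,X)$-module $\KK^G_*(X,A)$ has projective dimension at least $r$.
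\end{enumerate}
\end{thm}

\begin{proof}
Apply Theorem \ref{thm:composite} to $F=\KK^G(X,-)$.

(i) A map which is annihilated by $F_*$ and starts at an object of $\langle X\rangle_1$ is zero. By the ghost lemma \cite{Ch,Ro}, a composite of $r$ such maps starting at an object of $\langle X\rangle_r$ is zero. Hence $A\notin\langle X\rangle_r$.

(ii) Put $A_0=A$, and choose triangles $A_{i+1}\to Q_i\to A_i\to\Sigma A_{i+1}$ such that $Q_i\in\langle X\rangle_1$ and $F_*(Q_i)\to F_*(A_i)$ is surjective. Suppose that $F_*(A)$ has projective dimension less than $r$. Then $F_*(A_{r-1})$ is projective. It is therefore isomorphic to $F_*(Q)$ for a direct summand $Q$ of $Q_{r-1}$, and this isomorphism is induced by a morphism $Q\to A_{r-1}$. Since $X$ is a generator, that morphism is invertible. The triangles now give $A\in\langle X\rangle_r$, contradicting (i).
\end{proof}

This proves Theorem C. We close with two remarks on the scope of the results.

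\begin{rem}
The counterexamples depend on the invariant, through the choice of the primes $q_i$. This is unavoidable. The objects $Y$ and $A\oplus\Sigma A$ in the proof of Theorem \ref{thm:main} are distinguished by $\KK^G_*(A,-)$, which is again an invariant of finite type. For universal coefficient theorems with infinitely many test objects we refer to \cite{DSS}.
\end{rem}

\begin{rem}
Theorem A is not a classification of the groups that admit a finite universal coefficient theorem. It says nothing about groups whose odd Sylow subgroups are cyclic and which have no subquotient $C_2^3$ or $C_4^2$. In particular, we do not decide the cases $C_2\times C_2$ and $C_{p^n}$ with $n\geq2$. Proposition \ref{prop:odd} does not extend to $p=2$, because $2\notin\mathfrak m^2$ in the endomorphism ring of $D$.
\end{rem}

\end{document}
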